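\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\R{\mathbb R}
\newcommand\Y{\mathbb Y}
\newcommand\PP{\mathbb P}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\si{\sigma}
\newcommand\te{\theta}
\newcommand\be{\beta}
\newcommand\ph{\varphi}
\newcommand\Conf{\operatorname{Conf}}
\newcommand\Pl{\operatorname{Pl}}
\newcommand\TW{\operatorname{TW}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Hammersley-type process for general $\beta$]
{Jack measures on partitions and a Hammersley-type process for general $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

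\begin{abstract}
The number of rows of a Plancherel-distributed Young diagram has the same law
as the number of particles in Hammersley's process. Involutions give similar
descriptions for two other values of the Jack parameter, corresponding to
$\be=1$ and $\be=4$. We construct such a particle system for every $\be>0$. Its
rules involve only motion at unit speed and exponential clocks, and $\be$
enters as the rate of a clock. We prove that after $n$ steps the number of
particles is distributed exactly as the number of rows under the
Jack--Plancherel measure. Consequently, it has Tracy--Widom $\be$ fluctuations.

The result extends to the degenerate series of z-measures with Jack parameter,
which deform the measures arising from random words and random integer
matrices. In all cases we find the law of the whole particle configuration: it
is a mixture of Bethe wave functions indexed by Young diagrams.
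\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sect1}

\subsection{Preliminaries: the cases $\be=1,2,4$}

Let $\Y_n$ be the set of Young diagrams with $n$ boxes, and let $\ell(\la)$
denote the number of rows of $\la$. Fix $\te>0$. The \emph{Jack--Plancherel
measure} on $\Y_n$ (Kerov \cite{Kerov}) is
\begin{equation}\label{eq1.A}
\Pl_n(\la)=\frac{n!\,\te^n}{H_1(\la)H_\te(\la)},\qquad
H_\kappa(\la):=\prod_{\square\in\la}
\bigl(\operatorname{arm}(\square)+\te\operatorname{leg}(\square)+\kappa\bigr).
\end{equation}
Transposition of diagrams replaces $\te$ by $1/\te$, so every statement about
$\ell(\la)$ is also a statement about the first row. Throughout the paper
$$
\be:=2/\te.
$$

For $\te=1$ we get the Plancherel measure. By Schensted's theorem, $\ell(\la)$
is then distributed as the length of the longest increasing subsequence of a
uniform random permutation. This length is computed by a particle system known
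as Hammersley's process (Hammersley \cite{Ham}, Aldous--Diaconis \cite{AD}). At
each step a particle is placed at a uniform point of $[0,1]$, and the nearest
particle to its right, if there is one, is removed. After $n$ steps the number
of particles has the law of $\ell(\la)$. Baik, Deift, and Johansson \cite{BDJ}
proved that its fluctuations are governed by the Tracy--Widom law with $\be=2$.

For $\te=1/2$ and $\te=2$ the measure \eqref{eq1.A} comes from uniform
involutions without fixed points. Then $\ell(\la)$ is again expressed through
longest monotone subsequences, and the limit laws have $\be=4$ and $\be=1$,
respectively (Baik--Rains \cite{BR}).

The limit theorem persists for other values of $\te$. Guionnet and Huang
\cite{GH} proved that for every $\be\ge1$ the limit is the law $\TW_\be$ of
Ram\'\i rez, Rider, and Vir\'ag \cite{RRV}; see also the recent paper of Xu
\cite{Xu}. What is lost is the elementary model. This leads to the following
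problem: \emph{for arbitrary $\be$, find a particle system with rules as simple
as Hammersley's whose number of particles is distributed as $\ell(\la)$.} To my
knowledge, no such system was known for any $\be\ne1,2,4$. The purpose of the
paper is to construct one.

\subsection{The results}

Consider finitely many particles on the half-line $(0,\infty)$. A \emph{sweep}
is the following random operation.

\smallskip

$\bullet$ A \emph{front} starts at $0$ and moves to the right at unit speed. At
any moment at most one particle is \emph{carried}. It also moves to the right
at unit speed, while the other particles rest. Initially nothing is carried.

$\bullet$ Each resting particle lying between the front and the carried
particle is picked up at rate $\te$. If nothing is carried, this applies to all
particles ahead of the front. When a particle is picked up, the one carried so
far is dropped at its current position.

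$\bullet$ Once the front has passed all resting particles, the carried
particle, if there is one, is removed.

\smallskip

Now start with a single particle at $0$. To go from step $n$ to step $n+1$,
shift the whole configuration to the right by an exponential random variable of
rate $n$, perform a sweep, and place a new particle at $0$. As in Hammersley's
process, one particle is added and at most one is removed. Let $L_n$ be the
number of particles at step $n$, so that $L_1=1$.

\begin{theorem}\label{thm1.A}
For every $\te>0$ and every $n\ge1$, the random variable $L_n$ has the same law
as $\ell(\la)$ under the measure $\Pl_n$.
\end{theorem}

\begin{corollary}\label{cor1.A}
For every $\te>0$, as $n\to\infty$,
$$
\frac{\te L_n-2\sqrt{\te n}}{(\te n)^{1/6}}\ \longrightarrow\ \TW_\be
\quad\text{in law},\qquad \be=2/\te.
$$
\end{corollary}

Theorem \ref{thm1.A} is a special case of Theorem \ref{thm2.A}, the main result
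of the paper. That theorem has two more parameters and covers the z-measures of
the degenerate series. It also gives the joint law of the positions of the
particles.

The scope of these results should be stated exactly. They concern the first
column of the diagram at a fixed $n$. I do not construct the other columns, nor
a last passage percolation model. See also Remark \ref{rem5.A}.

\subsection{Comparison with earlier constructions}

The measures $\Pl_n$ are the marginals of Kerov's growth process \cite{Kerov}.
They are also produced by the Jack limit of the probabilistic
Robinson--Schensted correspondence of Aigner and Frieden \cite{AF}. In both
constructions the transition probabilities are rational functions of the whole
diagram, so the interaction of the $\be$-ensemble is built into the rules.

Particle systems with elementary rules that compute the first row or column are
known for two other degenerations of Macdonald polynomials. For the
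$q$-Whittaker case see Matveev--Petrov \cite{MP}. For the Hall--Littlewood case
see Borodin--Bufetov--Wheeler \cite{BBW} and Aggarwal--Borodin--Wheeler
\cite{ABW}. The last paper contains a deformation of Hammersley's process,
whose fluctuations remain those of $\be=2$. Theorem \ref{thm2.A} may be viewed
as a Jack counterpart of these results.

\subsection{The method}

To each diagram $\la$ with $\ell$ rows we attach a probability density on
$\ell$-particle configurations. Up to a simple factor, it is a Bethe wave
function of the delta Bose gas (Lieb--Liniger \cite{LL}) whose spectral
parameters are the shifted row lengths of $\la$. This defines a Markov kernel
from diagrams to configurations which turns the number of rows into the number
of particles.

The main point is that a sweep acts very simply on these densities: it either
shifts all spectral parameters by $\te$ or deletes one of them. To prove this
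we solve the forward equation of the sweep. That equation involves a first
order operator with exchange terms, of the kind used by Polychronakos
\cite{Pol} for the Bose gas.

I arrived at the rules through Mellit's theorem \cite{Mellit} that Macdonald
polynomials count nilpotent endomorphisms of parabolic bundles on the
projective line over a finite field. The sweep imitates the Euclidean algorithm
applied to a random column of such an endomorphism. This is only a motivation,
and the proofs do not use it. The proof of Theorem \ref{thm2.A} is
self-contained.

\subsection{Organization of the paper}

Section \ref{sect2} contains the definitions and the statement of the main
theorem. Section \ref{sect3} deals with the Bethe functions. In Section
\ref{sect4} we compute how sweeps act on them. The main theorem is proved in
Section \ref{sect5}, and Corollary \ref{cor1.A} in Section \ref{sect6}.

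\section{The Markov chain and the main theorem}\label{sect2}

\subsection{The z-measures}

The \emph{content} of the box $\square$ in row $i$ and column $j$ is
$c(\square):=(j-1)-\te(i-1)$.

\begin{definition}\label{def2.A}
A pair of real numbers $(a,b)$ is \emph{admissible} if either $a=b=0$, or
$$
a=\frac1{\te N},\qquad b\ge0,\qquad b\te(N-1)<1
$$
for some positive integer $N$.
\end{definition}

Fix an admissible pair and set
\begin{equation}\label{eq2.A}
f(c):=(1+ac)(1+bc),\qquad
M_n(\la):=\Pl_n(\la)\,
\frac{\prod_{\square\in\la}f(c(\square))}{\prod_{m=0}^{n-1}(1+ab\te m)},
\quad\la\in\Y_n.
\end{equation}
These weights are nonnegative. If $a>0$, they vanish for $\ell(\la)>N$.

For $a=b=0$ we have $M_n=\Pl_n$. For $a,b>0$, $M_n$ is the z-measure with Jack
parameter $\te$ and with $z=1/a=\te N$, $z'=1/b$ (Kerov \cite{Kerov},
Borodin--Olshanski \cite{BO}). When $\te=1$ and $a=1/N$, the case $b=0$
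describes the Robinson--Schensted shape of a uniform word of length $n$ in $N$
letters. The case $b=1/N'$, with an integer $N'\ge N$, describes the shape of a
uniform $N\times N'$ matrix of nonnegative integers with sum $n$.

\subsection{Three kinds of sweeps}

Let $\Conf_\ell$ be the set of $\ell$-point subsets $\{u_1>\dots>u_\ell\}$ of
$(0,\infty)$, equipped with the Lebesgue measure $du_1\dots du_\ell$. The set
$\Conf_0$ is a single point of mass $1$. We write $U\cup v$ and $U\setminus u$
for the result of adding and removing a point, and $\Sigma U$ for the sum of
the points of $U$.

Recall the dynamics of a sweep. At time $s\ge0$ the front is at the point $s$.
The \emph{window} is the interval $(s,v)$ if a particle is carried and is at
$v$, and it is $(s,\infty)$ if nothing is carried. The resting particles in the
window are picked up independently at rate $\te$. Between pickups $v-s$ is
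constant, so the carried particle is always ahead of the front.

The number of resting particles ahead of the front never increases. The sum of
$(u-s)_+$ over all particles $u$ is continuous in $s$, and its derivative is
minus that number. Hence, if the initial configuration is $U$, no resting
particle is ahead of the front after time $\Sigma U$. Thus every sweep
terminates.

\begin{definition}\label{def2.B}
We define three Markov kernels acting on $\ell$-particle configurations.

$S_0$: The sweep starts with nothing carried. The output is the final
configuration of resting particles. This is the sweep of Section \ref{sect1}.

$S_1$: The sweep starts with a uniformly chosen particle being carried. The
output is again the final configuration of resting particles.

$S_2$ (for $\ell\ge2$): The sweep starts as for $S_1$, so that the front passes
exactly $\ell-1$ resting particles. We choose $k\in\{1,\dots,\ell-1\}$
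uniformly and stop at the $k$th passage. The particle at the front is removed,
the carried particle is dropped, and the output is the resulting configuration.
\end{definition}

The output has $\ell-1$ particles, except when $S_0$ picks up nothing. All
distributions below have densities, so coinciding particles can be ignored.

\subsection{The chain}

We define a Markov chain $X_1,X_2,\dots$ of finite subsets of $[0,\infty)$
containing $0$. It starts from $X_1=\{0\}$. Given $X_n$ with $\ell$ points, set
$$
A:=1-a\te\ell,\qquad B:=1-b\te\ell,
$$
and
\begin{equation}\label{eq2.B}
\begin{gathered}
p_0:=AB,\qquad p_1:=\te\ell\,(aB+bA+ab\te),\\
p_2:=ab\te^2\ell(\ell-1),\qquad p_*:=ab\te n.
\end{gathered}
\end{equation}
The sum of these four numbers is
$(A+a\te\ell)(B+b\te\ell)+ab\te n=1+ab\te n$.

With probability $p_*/(1+ab\te n)$ we put $X_{n+1}=X_n$. With probability
$p_i/(1+ab\te n)$, where $i=0,1,2$, we obtain $X_{n+1}$ as follows: shift $X_n$
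to the right by an independent exponential variable of rate $n$, apply $S_i$,
and add the point $0$.

These are indeed probabilities. If $a=b=0$, then $p_0=1$ and we get the chain
of Section \ref{sect1}. Let $a=1/(\te N)$. For $\ell<N$ we have $A,B>0$. For
$\ell=N$ we have $p_0=0$ and $p_1=1-b\te(N-1)>0$. In particular, the number of
particles never exceeds $N$.

\subsection{Formulation of the main theorem}

Let $y=(y_1,\dots,y_\ell)$ have distinct real coordinates, and let
$U=\{u_1>\dots>u_\ell\}\subset\R$. For a permutation $\si\in S(\ell)$ set
\begin{equation}\label{eq2.C}
e_\si(U):=\prod_{p<r}\frac{y_{\si(p)}-y_{\si(r)}+\te}{y_{\si(p)}-y_{\si(r)}}
\cdot\exp\Bigl(-\sum_{r=1}^\ell\bigl(y_{\si(r)}-\te(r-1)\bigr)u_r\Bigr),
\end{equation}
and define
$$
\ph_y(U):=\sum_{\si\in S(\ell)}e_\si(U).
$$
For $\ell=0$ we agree that $\ph=1$. For $\la\in\Y_n$ with $\ell=\ell(\la)$ set
$$
y(\la):=\bigl(\la_i+\te(\ell-i)\bigr)_{i=1}^\ell,\qquad
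w(\la):=M_n(\la)\prod_{i=1}^\ell y_i(\la).
$$

\begin{theorem}[Main Theorem]\label{thm2.A}
Let $\te>0$, let $(a,b)$ be admissible, and let $n\ge1$.

{\rm(i)} For every $\ell\ge1$, the law of $X_n\setminus0$, restricted to
$\Conf_{\ell-1}$, has the density
\begin{equation}\label{eq2.D}
U\ \longmapsto\ \frac1n\sum_{\la\in\Y_n:\ \ell(\la)=\ell}
w(\la)\,\ph_{y(\la)}(U\cup0).
\end{equation}

{\rm(ii)} The number of points of $X_n$ has the same law as $\ell(\la)$ under
$M_n$.
\end{theorem}

\section{The functions $\ph_y$}\label{sect3}

\subsection{Elementary properties}

We write $y^j$ for the vector $y$ with its $j$th coordinate deleted, and $y+c$
for $(y_1+c,\dots,y_\ell+c)$. Set
$$
C_j^\pm(y):=\prod_{i:\,i\ne j}\frac{y_j-y_i\pm\te}{y_j-y_i}.
$$
It is clear from \eqref{eq2.C} that
\begin{equation}\label{eq3.A}
\ph_{y+c}(U)=e^{-c\,\Sigma U}\ph_y(U).
\end{equation}
Let $U\in\Conf_{\ell-1}$. Grouping the terms according to the value
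$j=\si(\ell)$, we get
\begin{equation}\label{eq3.B}
\ph_y(U\cup0)=\sum_{j=1}^\ell C_j^-(y)\,\ph_{y^j}(U).
\end{equation}

Call $y$ \emph{separated} if $y_i-y_{i+1}\ge\te$ for $i<\ell$ and $y_\ell>0$.
The vectors $y(\la)$ are separated. If $y$ is separated, then so are $y^j$ and
$y+\te$.

\begin{lemma}\label{lemma3.A}
If $y$ is separated, then $\ph_y$ is nonnegative and integrable on
$\Conf_\ell$.
\end{lemma}

\begin{proof}
Each fraction in \eqref{eq2.C} is nonnegative, because $|y_i-y_j|\ge\te$ for
$i\ne j$. Write the sum in the exponent in terms of the gaps $u_m-u_{m+1}$,
where $u_{\ell+1}:=0$. The coefficient of the $m$th gap is
$$
\sum_{r=1}^m\bigl(y_{\si(r)}-\te(r-1)\bigr)\ge my_\ell>0.\qedhere
$$
\end{proof}

\subsection{Marked configurations}

A \emph{marked configuration} is a pair $(v,U)$, where $U\subset\R$ has
$\ell-1$ points and $v\notin U$. On functions of such pairs we define the
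operator
\begin{equation}\label{eq3.C}
\begin{split}
(Dg)(v,U):={}&\frac{\partial g}{\partial v}(v,U)
+\te\,\#\{u\in U:u<v\}\,g(v,U)\\
&-\te\sum_{u\in U:\,u>v}g\bigl(u,(U\setminus u)\cup v\bigr).
\end{split}
\end{equation}

\begin{proposition}\label{prop3.A}
Let $y$ have distinct coordinates. There exist functions
$\psi_1,\dots,\psi_\ell$ of $(v,U)$ with the following properties.

{\rm(i)} They are bounded on bounded sets. For fixed $U$, each of them extends
to a continuous piecewise smooth function of $v\in\R$.

{\rm(ii)} $\sum_j\psi_j(v,U)=\ph_y(U\cup v)$.

{\rm(iii)} $D\psi_j=(\te(\ell-1)-y_j)\,\psi_j$.

{\rm(iv)} If $v$ lies to the right of all points of $U$, then
$$
\psi_j(v,U)=C_j^+(y)\,e^{-y_jv}\,e^{\te\Sigma U}\ph_{y^j}(U).
$$
\end{proposition}

\begin{proof}
Write $U\cup v=\{u_1>\dots>u_\ell\}$. A function $g(v,U)$ is the same thing as
a collection $g_1,\dots,g_\ell$ of functions of $u_1>\dots>u_\ell$, where $g_r$
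corresponds to the case $v=u_r$. In this notation
$$
(Dg)_r=\frac{\partial g_r}{\partial u_r}+\te(\ell-r)g_r-\te\sum_{p<r}g_p,
$$
and continuity in $v$ means that $g_r=g_{r+1}$ on the wall $u_r=u_{r+1}$.

\emph{Step} 1. For a complex parameter $\zeta$ define a function $R^\zeta$ by
$$
R^\zeta_r:=\sum_{\si\in S(\ell)}b_r^\si\,e_\si,\qquad
b_r^\si:=\frac1{\zeta-y_{\si(r)}}
\prod_{p<r}\frac{\zeta-y_{\si(p)}+\te}{\zeta-y_{\si(p)}}.
$$
By telescoping,
$$
1+\te\sum_{p<r}b_p^\si
=\prod_{p<r}\frac{\zeta-y_{\si(p)}+\te}{\zeta-y_{\si(p)}}
=(\zeta-y_{\si(r)})\,b_r^\si.
$$
Since $\partial e_\si/\partial u_r=(\te(r-1)-y_{\si(r)})e_\si$, this gives
\begin{equation}\label{eq3.D}
\bigl(D+\zeta-\te(\ell-1)\bigr)R^\zeta(v,U)=\ph_y(U\cup v).
\end{equation}

\emph{Step} 2. We check that $R^\zeta$ is continuous in $v$. Fix $r$ and put
$d:=y_{\si(r)}-y_{\si(r+1)}$. Then
$$
b_r^\si-b_{r+1}^\si=\frac{d-\te}{(\zeta-y_{\si(r)})(\zeta-y_{\si(r+1)})}
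\prod_{p<r}\frac{\zeta-y_{\si(p)}+\te}{\zeta-y_{\si(p)}}.
$$
On the wall $u_r=u_{r+1}$, the function $e_\si$ equals $(d+\te)/d$ times an
expression which is invariant under the interchange of $\si(r)$ and $\si(r+1)$.
Therefore $(b_r^\si-b_{r+1}^\si)e_\si$ equals $(d^2-\te^2)/d$ times an
invariant expression. The interchange sends $d$ to $-d$, so the terms of
$R_r^\zeta-R_{r+1}^\zeta$ cancel in pairs on the wall.

\emph{Step} 3. As a function of $\zeta$, $R^\zeta$ is rational, with at most
simple poles at $y_1,\dots,y_\ell$. Let $\psi_j$ be its residue at $y_j$.
Property (i) follows from Step 2. Property (ii) holds because
$\zeta b_r^\si\to1$ as $\zeta\to\infty$. Property (iii) is obtained by taking
the residue in \eqref{eq3.D}. Finally, for $r=1$ the residue is the sum of the
$e_\si$ with $\si(1)=j$, and this is (iv).
\end{proof}

\section{The action of the sweeps}\label{sect4}

\subsection{Statement of the result}

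We identify a density with the measure it defines, and we denote by $\ph_yS_i$
the image of the measure $\ph_y$ on $\Conf_\ell$ under the kernel $S_i$.

\begin{proposition}\label{prop4.A}
Let $\ell\ge1$ and let $y\in\R^\ell$ be separated. Then
\begin{align}
\ph_yS_0&=\ph_{y+\te}+\sum_{j=1}^\ell
\frac{\te\,C_j^+(y)}{y_j(y_j+\te)}\,\ph_{y^j},\label{eq4.A}\\
\ell\,\ph_yS_1&=\sum_{j=1}^\ell\frac{C_j^+(y)}{y_j}\,\ph_{y^j},\label{eq4.B}\\
\te\ell(\ell-1)\,\ph_yS_2&=\sum_{j=1}^\ell
\bigl(C_j^+(y)-C_j^-(y)\bigr)\ph_{y^j}.\label{eq4.C}
\end{align}
\end{proposition}

Here $\ph_{y+\te}$ lives on $\Conf_\ell$ and the $\ph_{y^j}$ live on
$\Conf_{\ell-1}$. For $\ell=1$ both sides of \eqref{eq4.C} are $0$. The proof
takes up the next two subsections.

\subsection{The forward equation}

Let the initial configuration be distributed according to the finite measure
$\ph_y$. For $v>s\ge0$ and $U\in\Conf_{\ell-1}$, consider the state at time $s$
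in which a particle is carried, it is at $v$, and the resting particles form
$U$. Let $F_0(s;v,U)$ be the density of this state for the sweep started with
nothing carried. Let $F_1(s;v,U)$ be its density for the sweep started with a
carried particle, summed over the $\ell$ choices of that particle.

Both densities satisfy the equation
\begin{equation}\label{eq4.D}
\begin{split}
\Bigl(\frac\partial{\partial s}+\frac\partial{\partial v}\Bigr)F(s;v,U)
={}&-\te\,\#\bigl(U\cap(s,v)\bigr)\,F(s;v,U)\\
&+\te\sum_{u\in U:\,u>v}F\bigl(s;u,(U\setminus u)\cup v\bigr)+E(s;v,U).
\end{split}
\end{equation}
The first term on the right accounts for leaving the state. The second accounts
for dropping a particle at $u$ and picking up the one at $v$. The third
accounts for a pickup made when nothing is carried. Thus for $F_1$ we have
$E=0$ and $F_1(0;v,U)=\ph_y(U\cup v)$. For $F_0$ we have $F_0(0;v,U)=0$ and
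$$
E(s;v,U)=\te\,\ph_y(U\cup v)\exp\Bigl(-\te s-\te\sum_{u\in U}\min(u,s)\Bigr),
$$
where the exponential is the probability that nothing was picked up before time
$s$.

The precise meaning of \eqref{eq4.D} is the Volterra equation obtained by
integrating along the line $v-s=\mathrm{const}$, with the first term absorbed
into an integrating factor. This is the decomposition according to the time of
the last pickup. Iterating it expresses $F$ as a series indexed by the number
$m$ of pickups, and we take this series as the pointwise definition of $F$.

The iteration does not leave the set where $s$ and all positions are at most
$K$. On this set the $m$th term is $O((\te\ell K)^m/m!)$. The same estimate,
applied to the difference of two solutions, shows that $F$ is the only solution
that is bounded on bounded sets.

\begin{lemma}\label{lemma4.A}
Put $\gamma_j:=y_j-\te(\ell-1)$ and
$J(s,U):=\exp\bigl(\te\sum_{u\in U}(s-u)_+\bigr)$. Then
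\begin{align}
F_0(s;v,U)&=J(s,U)\sum_{j=1}^\ell\frac\te{y_j+\te}
\bigl(e^{\gamma_js}-e^{-\te\ell s}\bigr)\psi_j(v,U),\label{eq4.E}\\
F_1(s;v,U)&=J(s,U)\sum_{j=1}^\ell e^{\gamma_js}\,\psi_j(v,U).\label{eq4.F}
\end{align}
The right-hand sides satisfy \eqref{eq4.D} on the line $v=s$ as well.
\end{lemma}

\begin{proof}
Let $v\ge s$ and substitute $F=JG$ into \eqref{eq4.D}. We use three facts.
First, the logarithmic derivative of $J$ in $s$ is $\te\,\#\{u\in U:u<s\}$.
Second, $J$ does not change when a point $u>v$ of $U$ is replaced by $v$. Third,
$\min(u,s)+(s-u)_+=s$. Hence, apart from finitely many points on each line
$v-s=\mathrm{const}$, the equation becomes
$$
\Bigl(\frac\partial{\partial s}+D\Bigr)G=
\begin{cases}\te e^{-\te\ell s}\ph_y(U\cup v)&\text{for }F_0,\\
0&\text{for }F_1.\end{cases}
$$

By Proposition \ref{prop3.A}, $D\psi_j=-\gamma_j\psi_j$ and $\sum\psi_j=\ph_y$.
Also $\gamma_j+\te\ell=y_j+\te$. So the sums in \eqref{eq4.E} and \eqref{eq4.F}
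solve these equations, and they have the required initial values. By property
(i), the proposed expressions are continuous and piecewise smooth along the
lines $v-s=\mathrm{const}$, and they are bounded on bounded sets. Therefore they
satisfy the Volterra equation, and uniqueness completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop4.A}}

Suppose that $U\subset(0,s)$ and $v\ge s$. Then
$J(s,U)=e^{\te(\ell-1)s-\te\Sigma U}$, and Proposition \ref{prop3.A}(iv) gives
\begin{equation}\label{eq4.G}
J(s,U)\,e^{\gamma_js}\,\psi_j(v,U)=C_j^+(y)\,e^{-y_j(v-s)}\,\ph_{y^j}(U).
\end{equation}

\emph{Step} 1: the kernel $S_1$. Consider the event that at time $s$ a particle
is carried and all resting particles are behind the front. On this event the
resting particles already form the output. As $s\to\infty$, these events
increase to the event that a particle is removed. So the density of
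$\ell\,\ph_yS_1$ at $U$ is
$$
\lim_{s\to\infty}\int_s^\infty F_1(s;v,U)\,dv.
$$
By \eqref{eq4.F} and \eqref{eq4.G}, this is the right-hand side of
\eqref{eq4.B}.

\emph{Step} 2: the kernel $S_0$. A configuration $U\in\Conf_\ell$ undergoes no
pickup with probability $e^{-\te\Sigma U}$. By \eqref{eq3.A}, this accounts for
the term $\ph_{y+\te}$. On $\Conf_{\ell-1}$, the argument of Step 1 gives the
density
$$
\lim_{s\to\infty}\int_s^\infty F_0(s;v,U)\,dv
=\lim_{s\to\infty}\sum_j\frac{\te\,C_j^+(y)}{y_j(y_j+\te)}
\bigl(1-e^{-(y_j+\te)s}\bigr)\ph_{y^j}(U).
$$
This proves \eqref{eq4.A}.

\emph{Step} 3: the kernel $S_2$. The measure $\ell(\ell-1)\ph_yS_2$ is the sum,
over the initially carried particle and over the $\ell-1$ passages, of the laws
of the output. At a passage, let $s$ be the time, $v$ the position of the
carried particle, and $U'$ the set of the other $\ell-2$ resting particles. We
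claim that the summed joint density of $(s,v,U')$ is $F_1(s;v,U'\cup s)$.

Indeed, fix the history before the passage, that is, the times of the pickups
and the particles involved. Fix also the particle that is passed. Each resting
particle is then at its initial position plus a constant. The time $s$ is the
position of the passed particle. The carried particle is at its initial
position plus $s$ plus a constant. So the change of variables from the initial
positions to $(s,v,U')$ is affine and preserves Lebesgue measure. The weight of
the history is the same as its weight in the series defining
$F_1(s;v,U'\cup s)$. Summing over histories proves the claim.

The output is $U=U'\cup v$, so the left-hand side of \eqref{eq4.C} has the
density
\begin{equation}\label{eq4.H}
\int_0^\infty\te\sum_{u\in U:\,u>s}F_1\bigl(s;u,(U\setminus u)\cup s\bigr)\,ds.
\end{equation}
Let $h(s)$ be the right-hand side of \eqref{eq4.F} at $v=s$. It is continuous
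and piecewise smooth. For $v=s$ the window is empty, so equation \eqref{eq4.D}
says that the integrand in \eqref{eq4.H} is $h'(s)$. By \eqref{eq4.G},
$h(s)=\sum_jC_j^+(y)\ph_{y^j}(U)$ for all large $s$. By \eqref{eq3.B},
$$
h(0)=\ph_y(U\cup0)=\sum_jC_j^-(y)\ph_{y^j}(U).
$$
This proves \eqref{eq4.C}. \qed

\subsection{The total mass of $\ph_y$}

\begin{corollary}\label{cor4.A}
If $y$ is separated, then $\int_{\Conf_\ell}\ph_y=(y_1\cdots y_\ell)^{-1}$.
\end{corollary}

\begin{proof}
Denote the integral by $I(y)$. We use induction on $\ell$, the case $\ell=0$
being trivial. Expanding $\prod_i(\zeta+y_i)/(\zeta+y_i+\te)$ in partial
fractions and setting $\zeta=0$, we get
$$
\sum_j\frac{\te\,C_j^+(y)}{y_j+\te}=1-\prod_i\frac{y_i}{y_i+\te}.
$$
The kernel $S_0$ preserves total mass. So \eqref{eq4.A} and the induction
hypothesis give
$$
I(y)=I(y+\te)+\prod_i\frac1{y_i}-\prod_i\frac1{y_i+\te}.
$$
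Thus $I(y)-\prod y_i^{-1}$ does not change when $y$ is replaced by $y+k\te$,
$k=1,2,\dots$\,. As $k\to\infty$ it tends to $0$, by \eqref{eq3.A} and
dominated convergence.
\end{proof}

\section{Proof of the main theorem}\label{sect5}

\subsection{A recursion for the weights}

\begin{lemma}\label{lemma5.A}
Let $n\ge1$, and let $\nu\in\Y_{n+1}$ be obtained from $\la\in\Y_n$ by adding a
box to row $j$. Put $\ell=\ell(\la)$ and $y=y(\la)$. Then
$$
\frac{w(\nu)\,C_j^-(y(\nu))}{n+1}=\frac{w(\la)}{1+ab\te n}\times
\begin{cases}
f(y_j+\te-\te\ell)\,\dfrac{\te\,C_j^+(y)}{y_j(y_j+\te)},&j\le\ell,\\[2ex]
f(-\te\ell),&j=\ell+1.
\end{cases}
$$
\end{lemma}

\begin{proof}
In both cases the argument of $f$ is the content of the added box. By
\eqref{eq2.A}, it therefore suffices to treat $a=b=0$.

\emph{Step} 1. Let $m=\ell(\nu)$ and $x_i=\la_i+\te(m-i)$ for $i=1,\dots,m$.
Put $x_{m+1}=-\te$. For $i\le k\le m$, the boxes of row $i$ of $\la$ with leg
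$k-i$ have arms $\la_i-\la_k,\dots,\la_i-\la_{k+1}-1$. Their contribution to
$H_\kappa(\la)$ is
$\Gamma(x_i-x_{k+1}-\te+\kappa)/\Gamma(x_i-x_k+\kappa)$. Hence
$$
H_\kappa(\la)=\prod_{i=1}^m\frac{\Gamma(x_i+\kappa)}{\Gamma(\kappa)}
\prod_{i<k\le m}\frac{\Gamma(x_i-x_k-\te+\kappa)}{\Gamma(x_i-x_k+\kappa)},
$$
and so
$$
\Pl_n(\la)=n!\,\te^n\prod_{i=1}^m\frac{\Gamma(\te)}{\Gamma(x_i+1)\Gamma(x_i+\te)}
\prod_{i<k\le m}g(x_i-x_k),\qquad
g(d):=\frac{d\,\Gamma(d+\te)}{\Gamma(d+1-\te)}.
$$

\emph{Step} 2. The vector $y(\nu)$ is $x=(x_1,\dots,x_m)$ with $x_j$ increased
by $1$. Put $d=x_j-x_i$. The factor corresponding to the pair $\{i,j\}$ gets
multiplied by $g(d+1)/g(d)$ if $i>j$, and by $g(-d-1)/g(-d)$ if $i<j$. Both
ratios are equal to
$$
\frac{d+\te}d\cdot\frac{d+1}{d+1-\te}.
$$
It follows that
\begin{equation}\label{eq5.A}
\frac{\Pl_{n+1}(\nu)\,C_j^-(y(\nu))}{n+1}
=\Pl_n(\la)\,\frac{\te\,C_j^+(x)}{(x_j+1)(x_j+\te)}.
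\end{equation}

\emph{Step} 3. To pass to the weights $w$, we need the ratio
$\rho:=\prod_i y_i(\nu)/\prod_i y_i(\la)$. If $j\le\ell$, then $x=y$ and
$\rho=(y_j+1)/y_j$, which gives the first formula. If $j=\ell+1$, then
$x=(y+\te,0)$. In this case the fraction on the right of \eqref{eq5.A} equals
$\prod_i y_i/(y_i+\te)=1/\rho$, which gives the second formula.
\end{proof}

\subsection{Completion of proof}

We prove part (i) of Theorem \ref{thm2.A} by induction on $n$. For $n=1$ it
holds, because $y((1))=(1)$, $w((1))=1$, and $\ph_{(1)}(\{0\})=1$. Assume that
it holds for some $n$.

\emph{Step} 1: the shift. If $\la\in\Y_n$, then
$\sum_r(y_{\si(r)}(\la)-\te(r-1))=n$ for every $\si$. So shifting all points to
the right by $v$ multiplies $\ph_{y(\la)}$ by $e^{-nv}$. The exponential shift
has density $ne^{-nv}$, and its value becomes the position of the leftmost
particle. By \eqref{eq2.D}, the shifted configuration therefore has the law
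\begin{equation}\label{eq5.B}
\sum_{\la\in\Y_n}w(\la)\,\ph_{y(\la)}.
\end{equation}
The term indexed by $\la$ lives on $\Conf_{\ell(\la)}$. By Corollary
\ref{cor4.A}, its mass is $M_n(\la)$. Thus part (i) for a given $n$ implies
part (ii) for the same $n$.

\emph{Step} 2: the sweep. By \eqref{eq2.D}, \eqref{eq5.B}, and the definition
of the chain, the law of $X_{n+1}\setminus0$ is
$$
\sum_{\la\in\Y_n}\frac{w(\la)}{1+ab\te n}
\Bigl[p_0\,\ph_yS_0+p_1\,\ph_yS_1+p_2\,\ph_yS_2
+\frac{p_*}n\,\ph_y(\,\cdot\,\cup0)\Bigr].
$$
Here $y=y(\la)$, and the numbers \eqref{eq2.B} are taken with $\ell=\ell(\la)$.

By \eqref{eq4.C} and \eqref{eq3.B}, the last two terms in the brackets add up
to $ab\te\sum_jC_j^+(y)\ph_{y^j}$. By \eqref{eq4.A} and \eqref{eq4.B}, the
total coefficient of $C_j^+(y)\ph_{y^j}$ in the brackets is then
\begin{multline*}
\frac{\te AB}{y_j(y_j+\te)}+\frac{\te(aB+bA+ab\te)}{y_j}+ab\te\\
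=\frac{\te\,\bigl(A+a(y_j+\te)\bigr)\bigl(B+b(y_j+\te)\bigr)}{y_j(y_j+\te)}
=\frac{\te\,f(y_j+\te-\te\ell)}{y_j(y_j+\te)}.
\end{multline*}
The coefficient of $\ph_{y+\te}$ is $AB=f(-\te\ell)$. So the law of
$X_{n+1}\setminus0$ is
\begin{equation}\label{eq5.C}
\sum_{\la\in\Y_n}\frac{w(\la)}{1+ab\te n}
\Bigl[f(-\te\ell)\,\ph_{y+\te}
+\sum_{j=1}^\ell f(y_j+\te-\te\ell)\frac{\te\,C_j^+(y)}{y_j(y_j+\te)}\,
\ph_{y^j}\Bigr].
\end{equation}

\emph{Step} 3: comparison. By \eqref{eq3.B}, the law asserted in part (i) for
$n+1$ is
\begin{equation}\label{eq5.D}
\sum_{\nu\in\Y_{n+1}}\ \sum_{j=1}^{\ell(\nu)}
\frac{w(\nu)\,C_j^-(y(\nu))}{n+1}\,\ph_{y(\nu)^j}.
\end{equation}
We have $C_j^+(y(\la))=0$ if $\la_{j-1}=\la_j$, and $C_j^-(y(\nu))=0$ if
$\nu_j=\nu_{j+1}$. Hence the remaining terms of both \eqref{eq5.C} and
\eqref{eq5.D} are indexed by the pairs $(\la,\nu)$ in which $\nu$ is obtained
from $\la$ by adding a box to some row $j$. The term with $\ph_{y+\te}$
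corresponds to $j=\ell+1$.

For such a pair, $y(\nu)^j=y^j$ if $j\le\ell$, and $y(\nu)^j=y+\te$ if
$j=\ell+1$. The coefficients agree by Lemma \ref{lemma5.A}. So \eqref{eq5.C}
equals \eqref{eq5.D}, and the induction is complete. This proves Theorem
\ref{thm2.A}, and with it Theorem \ref{thm1.A}. \qed

\begin{remark}\label{rem5.A}
The sequence $(L_n)$ has the same one-dimensional distributions as the first
column in Kerov's growth process, but not the same joint distributions. Take
$\te=1$ and $a=b=0$. Given $(L_1,L_2,L_3)=(1,1,2)$, the distance between the
two particles of $X_3$ is exponential of rate $3$. Given $(1,2,2)$, it is
exponential of rate $1$. Both facts follow from \eqref{eq4.A}. The conditional
probabilities of $L_4=3$ are therefore $9/20$ and $3/10$. In Kerov's process
both histories end at the diagram $(2,1)$, and both probabilities equal $3/8$.
\end{remark}

\section{The Tracy--Widom limit}\label{sect6}

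For $\be\ge1$, Corollary \ref{cor1.A} follows from Theorem \ref{thm1.A} and
\cite{GH}. To cover all $\be>0$ we pass through the hard edge of the Laguerre
ensemble, as Borodin and Forrester \cite{BF} did for $\be=1,2,4$. Apart from
Theorem \ref{thm1.A}, this section only combines known results.

\subsection{The hard edge}

For $\kappa>-1$, the Laguerre $\be$-ensemble is the probability measure on
$(0,\infty)^m$ with density proportional to
$$
\prod_{i<j}|x_i-x_j|^\be\prod_ix_i^{\be(\kappa+1)/2-1}e^{-\be x_i/2}.
$$
We need two facts about it.

\smallskip

1. (Ram\'\i rez--Rider \cite{RR}; see also Dumaz--Li--Valk\'o \cite{DLV}.) For
every $\be>0$, the variable $m\min_ix_i$ converges in law as $m\to\infty$.
Denote the limit by $\La_{\be,\kappa}$. Then, as $\kappa\to\infty$,
\begin{equation}\label{eq6.A}
\frac{(\kappa/2)^2-\La_{\be,\kappa}}{(\kappa/2)^{4/3}}\ \longrightarrow\ \TW_\be
\quad\text{in law}.
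\end{equation}

2. (Forrester \cite{For94}, \cite[Section 13.2]{For10}.) If
$r:=\be(\kappa+1)/2-1$ is a nonnegative integer, then
$$
\PP(\La_{\be,\kappa}>x)=e^{-\be x/2}\,{}_0F_1^{(\be/2)}(2r/\be;\,x,\dots,x),
$$
where the hypergeometric function has $r$ arguments. By the evaluation formula
for Jack polynomials, its series is, for $\te=2/\be$,
$$
\sum_{\la:\ \ell(\la)\le r}\frac{x^{|\la|}}{H_1(\la)H_\te(\la)}.
$$

\smallskip

Let $a=b=0$ and put $L_0:=0$. Let $\mathsf n(\xi)$ be a Poisson variable of
mean $\xi$, independent of the chain. Comparing the second fact with
\eqref{eq1.A} and Theorem \ref{thm1.A}, we obtain an exact identity.

\begin{proposition}\label{prop6.A}
For $\xi>0$ and $r=0,1,2,\dots$,
$$
\PP\bigl(L_{\mathsf n(\xi)}\le r\bigr)=\PP\bigl(\La_{\be,\kappa}>\te\xi\bigr),
\qquad\be=2/\te,\quad\kappa=\te(r+1)-1.
$$
\end{proposition}

\subsection{Proof of Corollary \ref{cor1.A}}

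Let $\tau$ be a continuity point of the distribution function of $\TW_\be$. Set
$$
r=\bigl\lfloor\te^{-1}\bigl(2\sqrt{\te n}+\tau(\te n)^{1/6}\bigr)\bigr\rfloor,
\qquad\kappa=\te(r+1)-1,\qquad\xi_\pm=n\pm n^{3/5}.
$$
Then $\kappa/2=\sqrt{\te n}+\frac\tau2(\te n)^{1/6}+O(1)$, so that
$$
\frac{(\kappa/2)^2-\te\xi_\pm}{(\kappa/2)^{4/3}}\ \longrightarrow\ \tau.
$$
By Proposition \ref{prop6.A} and \eqref{eq6.A}, both probabilities
$\PP(L_{\mathsf n(\xi_\pm)}\le r)$ converge to $\PP(\TW_\be\le\tau)$.

The sequence $L_0,L_1,\dots$ is nondecreasing. By Chebyshev's inequality, the
events $\mathsf n(\xi_+)\ge n$ and $\mathsf n(\xi_-)\le n$ have probability
tending to $1$. Hence
$$
\PP\bigl(L_{\mathsf n(\xi_+)}\le r\bigr)-o(1)\le\PP(L_n\le r)
\le\PP\bigl(L_{\mathsf n(\xi_-)}\le r\bigr)+o(1),
$$
and the corollary follows. \qed

\begin{thebibliography}{99}

\bibitem{ABW} A. Aggarwal, A. Borodin, and M. Wheeler, \emph{Deformed
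polynuclear growth in $(1+1)$ dimensions}. Int. Math. Res. Not. (2023).

\bibitem{AF} F. Aigner and G. Frieden, \emph{$q$RS$t$: a probabilistic
Robinson--Schensted correspondence for Macdonald polynomials}. Int. Math. Res.
Not. (2022).

\bibitem{AD} D. Aldous and P. Diaconis, \emph{Hammersley's interacting particle
process and longest increasing subsequences}. Probab. Theory Related Fields
\textbf{103} (1995).

\bibitem{BDJ} J. Baik, P. Deift, and K. Johansson, \emph{On the distribution of
the length of the longest increasing subsequence of random permutations}.
J. Amer. Math. Soc. \textbf{12} (1999).

\bibitem{BR} J. Baik and E. M. Rains, \emph{The asymptotics of monotone
subsequences of involutions}. Duke Math. J. \textbf{109} (2001).

\bibitem{BBW} A. Borodin, A. Bufetov, and M. Wheeler, \emph{Between the
stochastic six vertex model and Hall--Littlewood processes}. arXiv:1611.09486.

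\bibitem{BF} A. Borodin and P. J. Forrester, \emph{Increasing subsequences and
the hard-to-soft edge transition in matrix ensembles}. J. Phys. A \textbf{36}
(2003).

\bibitem{BO} A. Borodin and G. Olshanski, \emph{Z-measures on partitions and
their scaling limits}. European J. Combin. \textbf{26} (2005).

\bibitem{DLV} L. Dumaz, Y. Li, and B. Valk\'o, \emph{Operator level
hard-to-soft transition for $\beta$-ensembles}. Electron. J. Probab.
\textbf{26} (2021).

\bibitem{For94} P. J. Forrester, \emph{Exact results and universal asymptotics
in the Laguerre random matrix ensemble}. J. Math. Phys. \textbf{35} (1994).

\bibitem{For10} P. J. Forrester, \emph{Log-gases and random matrices}.
Princeton University Press, 2010.

\bibitem{GH} A. Guionnet and J. Huang, \emph{Rigidity and edge universality of
discrete $\beta$-ensembles}. Comm. Pure Appl. Math. \textbf{72} (2019).

\bibitem{Ham} J. M. Hammersley, \emph{A few seedlings of research}. In: Proc.
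Sixth Berkeley Symp. Math. Statist. Probab., Vol. I, 1972.

\bibitem{Kerov} S. V. Kerov, \emph{Anisotropic Young diagrams and Jack
symmetric functions}. Funct. Anal. Appl. \textbf{34} (2000).

\bibitem{LL} E. H. Lieb and W. Liniger, \emph{Exact analysis of an interacting
Bose gas. I}. Phys. Rev. \textbf{130} (1963).

\bibitem{MP} K. Matveev and L. Petrov, \emph{$q$-randomized
Robinson--Schensted--Knuth correspondences and random polymers}. Ann. Inst.
Henri Poincar\'e D \textbf{4} (2017).

\bibitem{Mellit} A. Mellit, \emph{Poincar\'e polynomials of character
varieties, Macdonald polynomials and affine Springer fibers}. Ann. of Math.
\textbf{192} (2020).

\bibitem{Pol} A. P. Polychronakos, \emph{Exchange operator formalism for
integrable systems of particles}. Phys. Rev. Lett. \textbf{69} (1992).

\bibitem{RR} J. A. Ram\'\i rez and B. Rider, \emph{Diffusion at the random
matrix hard edge}. Comm. Math. Phys. \textbf{288} (2009); erratum,
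\textbf{307} (2011).

\bibitem{RRV} J. A. Ram\'\i rez, B. Rider, and B. Vir\'ag, \emph{Beta
ensembles, stochastic Airy spectrum, and a diffusion}. J. Amer. Math. Soc.
\textbf{24} (2011).

\bibitem{Xu} J. Xu, \emph{Airy limit for the Jack process and topological
expansion}. arXiv:2609.03532.

\end{thebibliography}

\end{document}
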